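# Thermalization of trapped fermions with two-body loss at any elastic collision rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemical reactions deplete and heat ultracold gases of fermionic molecules. In a harmonic trap, the inelastic quantum Boltzmann equation has been analyzed with elastic collisions either absent or infinitely fast. We determine its long-time behavior for every ratio $\varepsilon$ of elastic to inelastic rates, within the same fast-flowing approximation and with Pauli blocking retained. We prove that the gas thermalizes if and only if $\varepsilon>0$. In that case every initial Fermi–Dirac state becomes Maxwellian, with particle number $N\sim At^{-24/25}$ and temperature $T\sim Bt^{2/25}$. For small $\varepsilon$, the logarithm of the thermalization time is of exact order $\ln^2(1/\varepsilon)$, and the gas first passes through a long, nearly monoenergetic stage.

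*Introduction.—* Two-body loss limits the lifetime of ultracold molecular gases and heats them by anti-evaporation [1,2]. For identical fermions the loss is $p$-wave, and its momentum dependence distorts a thermal distribution [3]. Elastic collisions repair the distortion, but they can be far rarer than reactions.

Gao and Yan [4] studied two limits of this competition in a harmonic trap. Without elastic collisions, they solved the kinetic equation numerically under a fast-flowing approximation and concluded that hot clouds thermalize spontaneously. For instantaneous collisions they imposed a thermal ansatz, whose high-temperature solution decays as $t^{-0.960}$. Finite elastic rates were left unsolved.

Related work treats collisionless loss in uniform and one-dimensional trapped gases [5], and loss-induced elastic scattering in uniform gases [6,7]. The closest rigorous result we know concerns classical hard spheres that annihilate with a small fixed probability, for which a self-similar attractor exists [8]. The trapped molecular gas starts in the opposite regime, with loss dominant.

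This letter treats the whole range of elastic rates. (i) We obtain both collision kernels in closed form. (ii) We prove that any nonzero elastic rate leads to thermalization from any initial temperature, with exact exponents and error bounds. (iii) We find the order of the logarithm of the thermalization time, and show that thermal behavior without elastic collisions is transient. The proofs are in the companion analysis below.

*Model.—* Consider fermions of mass $M$ with scattering volume $v_p$, where $\mathrm{Im}\,v_p<0$. A pair with wave vectors $\mathbf k,\mathbf q$ reacts with rate coefficient $12\pi\hbar|\mathrm{Im}\,v_p||\mathbf k-\mathbf q|^2/M$. It scatters with rate coefficient $3\pi\hbar|v_p|^2|\mathbf k-\mathbf q|^5/2M$ and angular distribution proportional to $\cos^2\theta$.

Following Ref. [4], we take the occupation $f$ to depend only on the energy $E$. This is also the ergodic approximation of evaporative cooling theory [9]. We measure energy in units of the initial Fermi energy $\hbar^2k_F^2/2M$ and time in units of $\pi M/(3\hbar k_F^5|\mathrm{Im}\,v_p|)$. Define

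$$N=\int_0^\infty E^2f\,dE,\qquad g=\frac{E^2f}{N},\qquad T=\frac{\langle E\rangle}{3},$$

where $\langle\cdot\rangle$ is the average over $g$ and $N(0)=1/3$. The kinetic equation is

$$\partial_tf=-Nuf+\varepsilon\big[(1-f)\mathcal G-f\mathcal L\big],\qquad \varepsilon=\frac{k_F^3|v_p|^2}{8|\mathrm{Im}\,v_p|}.\tag{1}$$

Here $u(E)=\int K(E,E')g(E')\,dE'$ and

$$\begin{aligned}\mathcal G(E_1)&=E_1^{-2}\iint Wf_3f_4(1-f_2)\,dE_3dE_4,\\ \mathcal L(E_1)&=E_1^{-2}\iint Wf_2(1-f_3)(1-f_4)\,dE_3dE_4,\end{aligned}$$

with $f_i=f(E_i)$, all $E_i\ge0$, and $S=E_1+E_2=E_3+E_4$. The kernels are

$$K=\frac{\psi(E_</E_>)}{\sqrt{E_>}},\qquad \psi(\rho)=\frac{8}{3\pi}\int_0^1s^{-1/2}(1-s)^{3/2}(1-\rho s)^{3/2}ds,\tag{2}$$

$$W=m^2(3\Delta^2+2mS).\tag{3}$$

In these formulas $E_<$ and $E_>$ are the smaller and larger of $E,E'$, $m=\min_iE_i$, and $\Delta=\min(|E_1-E_2|,|E_3-E_4|)$.

The elastic integral printed in Ref. [4] has no angular dependence. It gives $W=m^2S(S-2m/3)$, with $\varepsilon$ fixed by its total cross section. All results hold for both kernels.

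We allow any initial state with $0\le f\le\min(1,C_0e^{-c_0E})$. This includes Fermi–Dirac states at every temperature, zero included. Positive constants $c,C$ depend only on the initial state and on an upper bound for $\varepsilon$.

*Harmonically trapped systems.—* Let $g_T=E^2e^{-E/T}/2T^3$ be the Maxwellian with the same mean energy as the gas.

**Result 1.** *For every $\varepsilon>0$, as $t\to\infty$,*

$$\|g-g_T\|_1=O(t^{-3/50}),$$
$$N=At^{-24/25}\big[1+O(t^{-3/25})\big],\qquad T=Bt^{2/25}\big[1+O(t^{-3/25})\big],\tag{4}$$

*where $B>0$ and $A=128\sqrt B/(25\sqrt{2\pi})$. The amplitudes and error constants may depend on $\varepsilon$.*

The thermal ansatz is therefore the global attractor of Eq. (1). The reason is that the instantaneous ratio of elastic to inelastic rates scales as $\kappa=\varepsilon T^{3/2}$. Loss heats the gas without bound, so elastic collisions eventually dominate.

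*Weak elastic collisions.—* We count e-foldings of loss by $L=\ln[N(0)/N]$ and set $\Lambda=\ln(e+1/\varepsilon)$. The energy spread is measured by

$$V=\big\langle\min(|\xi|,\xi^2)\big\rangle,\qquad \xi=\frac{E}{3T}-1.$$

Small $V$ means that most particles lie in a thin shell at the mean energy. For fixed $\eta\in(0,2)$, define the thermalization time $t_{\rm th}=\sup\{t:\|g-g_T\|_1>\eta\}$.

**Result 2.** *For sufficiently small $\varepsilon>0$, with constants that may also depend on $\eta$,*

$$c\Lambda^2\le\ln t_{\rm th}\le C\Lambda^2,\qquad c\Lambda^2\le\ln(1/A)\le C\Lambda^2,\tag{5}$$

$$\int_0^LV\,dL'\le C\left(\ln\Lambda+\frac L\Lambda\right)\quad\text{for }L\le\frac{\Lambda^2}{20}.\tag{6}$$

*For $\varepsilon=0$, one has $\int_0^LV\,dL'\le C\ln(2+L)$ for all $L$, and $\|g-g_T\|_1$ does not tend to zero.*

The thermalization time thus grows faster than any power of $1/\varepsilon$. Over the first $\Lambda^2/20$ e-foldings, the average of $V$ is only $O(1/\Lambda)$.

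The mechanism is slow seeding. Rare elastic collisions put a polynomially small fraction of the gas at higher energy, where loss is weaker. These particles take over in about $\Lambda$ e-foldings, and about $\Lambda$ such steps are needed to reach $\kappa\sim1$. Similar seeding governs adaptation by rare mutations [10].

*Conclusion.—* In the fast-flowing model, thermalization occurs exactly when elastic collisions are present, and the limits $\varepsilon\to0$ and $t\to\infty$ do not commute.

These are statements about Eq. (1). We do not derive the ergodic assumption, which requires mixing between the trap axes. The threshold law also requires $k^3|v_p|\ll1$, which is compatible with $\kappa\gg1$ only when $|\mathrm{Im}\,v_p|\ll|v_p|$. Our constants are not optimized, and the results do not conflict with the near-thermal behavior found in Ref. [4] over experimental times.

---

# Companion analysis of the kinetic equation

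## I. Collision kernels under the fast-flowing approximation

### A. Total rates and the inelastic kernel

Scale phase space so that $z=(\mathbf x,\mathbf p)\in\mathbb R^6$ has energy $E=|z|^2$. Both rates have the form $\delta^3(\mathbf x-\mathbf x')|\mathbf p-\mathbf p'|^\nu$, with $\nu=2$ or $5$.

The approximation averages $z$ and $z'$ over spheres, and this average is invariant under a common rotation. We may therefore replace the rate by its average over the direction of $z-z'$, which is $(4/\pi^2)|z-z'|^{\nu-3}$. With $d^6z=(\pi^3/2)E^2dE$, this gives the time unit and the value of $\varepsilon$. It identifies $K$ as the spherical average of $|z-z'|^{-1}$. The total elastic kernel is the spherical average of $|z-z'|^2$, namely $E+E'$.

Integrating instead over the potential energy $U=x^2$ gives

$$E^2E'^2K\propto\int_0^{E_<}\sqrt{U(E-U)(E'-U)}\,(E+E'-2U)\,dU.$$

One integration by parts, with $K(0,E')=E'^{-1/2}$, yields Eq. (2).

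The function $\psi$ decreases from $1$ to $256/105\pi>3/4$, and $-\psi'$ decreases from $1/4$ to $64/105\pi>1/8$. For $E>E'$ we have $-\partial_EK=E^{-3/2}(\psi/2+\rho\psi')$. Hence, for either ordering,

$$\tfrac34E_>^{-1/2}\le K\le E_>^{-1/2},\qquad-\partial_EK\ge\tfrac18E_>^{-3/2}.\tag{7}$$

### B. Elastic kernel

At a fixed position, let $y_i=p_i^2$, with $y_1$ the smallest. Put

$$X_2=|\mathbf p_1+\mathbf p_2|^2,\quad X_3=|\mathbf p_1-\mathbf p_3|^2,\quad X_4=|\mathbf p_1-\mathbf p_4|^2,$$

whose sum is $2(y_1+y_2)$. We use

$$\int d^3p\,\delta(p^2-y)\,\delta(|\mathbf Q-\mathbf p|^2-y')=\frac{\pi}{2Q},\qquad|\sqrt y-\sqrt{y'}|\le Q\le\sqrt y+\sqrt{y'}.$$

Apply this to the two pairs sharing a sum or difference $\mathbf Q$. It shows that collisions have total weight proportional to $p_1$, and that each $\sqrt{X_j}$ is uniform on $[p_j-p_1,p_j+p_1]$. Thus $X_j$ has mean $y_j+y_1/3$, and $X_j^2$ has mean $y_j^2+2y_jy_1+y_1^2/5$.

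The squared $p$-wave amplitude is proportional to $(X_3-X_4)^2=2X_3^2+2X_4^2-(X_3+X_4)^2$. The isotropic one is proportional to $(X_3+X_4)^2=(2y_1+2y_2-X_2)^2$. Their means are, respectively,

$$(y_3-y_4)^2+\tfrac43y_1y_2+\tfrac{44}{15}y_1^2,\qquad y_2^2+\tfrac{14}3y_1y_2+\tfrac{43}{15}y_1^2.$$

Integration over position gives $y_1$ the weight $\sqrt{y_1(m-y_1)}$. This weight has mass proportional to $m^2$, mean $m/2$, and second moment $5m^2/16$. Substituting $y_2=y_1+S-2m$ and $|y_3-y_4|=\Delta$ gives the two stated kernels.

Their normalization is checked by direct integration. Both satisfy

$$\int_0^SW\,dE_3=E_1^2E_2^2S,\qquad m^3S\le W\le3m^2S^2\le12E_1^2E_2^2.\tag{8}$$

Both are symmetric within each pair and under exchange of the pairs.

### C. Existence and uniqueness

A solution means one with $0\le f\le1$ and all moments bounded on finite time intervals. We construct it by the usual weighted $L^1$ argument [11].

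Restrict $W$ to $S\le S_{\max}$. The equation is then locally Lipschitz in $L^\infty\cap L^1(E^2dE)$ and preserves $0\le f\le1$, so it has a global solution. The quartic elastic terms cancel, leaving a quadratic and a cubic part.

Let $M_\ell=N\langle E^\ell\rangle$. Using $E_3^\ell+E_4^\ell\le S^\ell$, the quadratic part contributes at most $C_\ell M_1M_\ell$ to $\dot M_\ell$. By Eq. (8), the cubic part contributes at most $C_\ell M_\ell$. Moments are therefore bounded on finite intervals, uniformly in the cutoff.

For two solutions, test their difference against $wE^2\,\mathrm{sgn}(f-\tilde f)$, where $w=1+E$. In the quadratic part, the weight $w_3+w_4+w_2-w_1$ equals $2w_2$. In a cubic term such as $f_1f_3f_4$, use $W\le3E_1^2S^2$ if the difference falls on $f_1$, and $W\le12E_3^2E_4^2$ otherwise. For the reaction term use $K\le E^{-1/2}$.

Each contribution is at most a constant times $\int wE^2|f-\tilde f|\,dE$. Changing the cutoff adds $O(1/S_{\max})$. Gronwall's inequality gives convergence as $S_{\max}\to\infty$, as well as uniqueness.

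## II. Heating and bounds on the distribution

### A. Heating exponent

Set $n=\langle E^{-1/2}\rangle$. Equation (7) and Jensen's inequality give

$$u\le\min(E^{-1/2},n),\qquad\langle u\rangle\ge\frac1{4\sqrt T}.\tag{9}$$

Elastic collisions conserve number and energy. Hence $\dot L=N\langle u\rangle$ and

$$h\equiv\frac{d\ln T}{dL}=1-\frac{\langle Eu\rangle}{3T\langle u\rangle}=\frac{\langle(E-3T)[u(3T)-u(E)]\rangle}{3T\langle u\rangle}.\tag{10}$$

Since $u$ decreases with $E$, we have $0\le h\le1$, so $T$ never decreases. Also $NT$ decreases, so $\dot N\le-cN^{5/2}$ and $L\to\infty$.

The first form of $h$, with $\langle Eu\rangle\le\sqrt{3T}$, gives $h\ge1-1/(\sqrt{3T}\langle u\rangle)$.

At least half the particles have $E\le6T$, so Eq. (7) gives $-u'\ge cT^{-3/2}$ on $[0,6T]$. The second form then gives $h\ge cV/(\sqrt T\langle u\rangle)$.

Use the first bound when $\sqrt T\langle u\rangle\ge2$ and the second otherwise. Since $V\le2$,

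$$h\ge cV.\tag{11}$$

All of this also holds at $\varepsilon=0$.

For $\varepsilon>0$, introduce the collision time $\tau$ by $d\tau=\varepsilon NT\,dt$. Then

$$\lambda\equiv\frac{dL}{d\tau}=\frac{\sqrt T\langle u\rangle}{\kappa},\qquad\frac1{4\kappa}\le\lambda\le\frac{d\ln T}{d\tau}+\frac1\kappa.\tag{12}$$

### B. Pauli blocking and low energies

Let $\mu=\int f\,dE$. At fixed $N$ and $\|f\|_\infty$, it is largest for a step function, so $\mu\le(3N)^{1/3}\|f\|_\infty^{2/3}\le1$. Equation (8) gives

$$\mathcal G\le12N\mu,\qquad N(E+3T-24\mu)\le\mathcal L\le N(E+3T).\tag{13}$$

Choose $L_0$, independent of $\varepsilon$, such that $(3N)^{1/3}\le T(0)/48$ for $L\ge L_0$. From then on $\mathcal L\ge2NT$. Since $T\le T(0)e^L$, Eq. (12) shows that $L_0$ is reached by $\tau\le C$.

Reactions lower $n$, because $E^{-1/2}$ and $u$ both decrease with $E$ and so have nonnegative covariance. By Eq. (8), elastic gain contributes at most $24\langle\sqrt S\rangle/T\le60T^{-1/2}$ to $dn/d\tau$. Thus $dn/d\tau\le60T^{-1/2}-2n$ for $L\ge L_0$. Earlier, the same bound holds without the last term. Consequently $n\le C$ at all times.

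Define $Y=n/(\varepsilon T)$. Then

$$\lambda\le Y\le\frac C\varepsilon,\qquad\frac{dY}{d\tau}\le\frac{60}\kappa-2Y\quad(L\ge L_0).\tag{14}$$

In particular, $\tau\to\infty$. Moreover $dT/d\tau\le n/\varepsilon$, so

$$T\le C(1+\tau)/\varepsilon.\tag{15}$$

For $L\ge L_0$, Eq. (13) gives $\partial_\tau f\le12\mu/T-2f$. Since $d\ln(T^3/N)/d\tau\le4\lambda$, the scaled maximum $Z=\|f\|_\infty T^3/N$ obeys

$$\frac{dZ}{d\tau}\le18Z^{2/3}-(2-4\lambda)Z.\tag{16}$$

### C. High energies

We use a Povzner-type estimate [12]. For integer $\ell\ge47$, Eq. (8) gives

$$\int_0^SWE_1^\ell\,dE_1\le\tfrac14E_3^2E_4^2S^{\ell+1}.$$

Also,

$$S^{\ell+1}\le E_3^{\ell+1}+E_4^{\ell+1}+2^{\ell+1}(E_3^\ell E_4+E_3E_4^\ell).$$

Reactions only lower $M_\ell$. Combining these facts with Eq. (13) and $\langle E^{\ell+1}\rangle\ge\langle E^\ell\rangle^{1+1/\ell}$, we obtain

$$\frac{d\ln M_\ell}{d\tau}\le C2^\ell-\frac{\langle E^\ell\rangle^{1/\ell}}{2T}.\tag{17}$$

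For $R=\langle E^{47}\rangle^{1/47}$, this implies $47\,d\ln R/d\tau\le\lambda+C-R/2T$. Two consequences follow:

- Since $\lambda T\le C/\varepsilon$, we always have $R\le C(T+1/\varepsilon)$, and hence $R/T\le C/\varepsilon$.
- If $\lambda\le C$ from some time on, then $R/T\le C$ from one unit of $\tau$ later, whatever its starting value. This follows by comparison with the logistic equation.

## III. Growth of the elastic collision rate

### A. Seeding of higher energies

Consider an interval starting at $L_1\ge L_0$ on which

$$T_1\le T\le2T_1,\qquad\kappa\le\bar\kappa,\qquad\lambda\le\Theta,\qquad R/T\le\Theta,$$

where $T_1=T(L_1)$ and $\Theta\ge2$. Let $a_j=(3/2)^jT_1/2$, and let $P_j$ be the fraction of particles in $[a_j,2a_j]$. We show that, within this interval,

$$P_j\ge\Theta^{-C_j}\quad\text{for }L\ge L_1+j+1,\tag{18}$$

where $C_j$ depends only on $j$ and $\bar\kappa$.

Equation (1) can be written as $\partial_Lg=(1-r)g+\Sigma$, with

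$$r=\frac{u+\varepsilon\mathcal L/N}{\langle u\rangle}\le4\Big[\sqrt{T/E}+\kappa(E/T+3)\Big],\tag{19}$$

$$\Sigma(E_1)=\frac1{\lambda T}\iint(1-f_1)(1-f_2)\frac{Wg_3g_4}{E_3^2E_4^2}\,dE_3dE_4.$$

Thus $r$ is bounded on each window. For fixed $E_3,E_4$, Pauli blocking removes at most $2\mu\le T_1/24$ from the length of any range of $E_1$.

The regions $E\le T$ and $E>R^2/T$ each contribute at most $T$ to $\langle E\rangle=3T$. At least a fraction $\Theta^{-2}$ of the particles therefore lies in $[T,\Theta^2T]$. For two such particles and $E_1\in[a_0,2a_0]$, we have $m\ge T/4$. Equation (8) then gives $W/(E_3^2E_4^2)\ge c\Theta^{-8}$. So $P_0$ is fed at a rate of at least $c\Theta^{-13}$, which proves Eq. (18) for $j=0$.

Next take $E_3,E_4\in[a_j,2a_j]$ and $E_1\in[3a_j/2,7a_j/4]$. Then $m\ge a_j/4$ and $W/(E_3^2E_4^2)\ge c$. Thus $P_{j+1}$ is fed at a rate of at least $c\Theta^{-1}P_j^2$. Induction proves Eq. (18).

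### B. Loss-dominated regime

Let $\kappa_*=10^{-5}$, and suppose $\kappa\le\kappa_*$ at $L_1\ge L_0$. Until $T$ doubles, we may take $\Theta=C/\varepsilon$ and $\kappa\le3\kappa_*$. Equation (18) gives $P_{18}\ge e^{-C\Lambda}$ after 19 units of $L$.

This window lies inside $[512T_1,1500T_1]$, where Eq. (19) gives $r\le1/2$. Hence $dP_{18}/dL\ge P_{18}/2$. Since $P_{18}\le1$, the temperature must double within $C\Lambda$ units of $L$.

At most $C\Lambda$ doublings bring $\kappa$ to $\kappa_*$. Let $\tau_1$ be the first time with $L\ge L_0$ and $\kappa\ge\kappa_*$. Using $d\tau\le4\kappa\,dL$, we obtain $L(\tau_1)\le C\Lambda^2$ and $\tau_1\le C\Lambda^2$.

For $\tau\ge\tau_1$, Eqs. (12) and (15) give

$$L(\tau)\le L(\tau_1)+\ln\frac{T(\tau)}{T(0)}+\frac{\tau}{\kappa_*}\le C(\Lambda^2+\tau).\tag{20}$$

### C. Collision-dominated regime

After a further $\tau$-interval of length $C\Lambda$, Eq. (14) gives $\lambda\le Y\le C$. Section II C then gives $R/T\le C$.

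While $\kappa\le240$, we can now apply Eq. (18) with constant $\Theta$. After one unit of $L$, and until $T$ doubles, it gives $P_0\ge c$. On that window $\xi\le-2/3$, so $V\ge c$ and, by Eq. (11), $h\ge c$. Each doubling therefore takes a bounded interval of $L$ and of $\tau$. A bounded number of them brings $\kappa$ to $240$.

Equation (14) then gives $\lambda\le1/4$ after a bounded delay. At that time $\ln Z\le\ln(T^3/N)\le C\Lambda^2$, by Eqs. (15) and (20). By Eq. (16), $Z$ becomes bounded after a further interval $C\Lambda^2$.

Now $g\le ZE^2/T^3$. This bounded density gives $V\ge c$ and $n\le(1+Z)T^{-1/2}$. Write $\asymp$ for equality up to constant factors. We have found $\tau_2\le C\Lambda^2$ such that, for all $\tau\ge\tau_2$,

$$Z\le C,\qquad R/T\le C,\qquad n\sqrt T\le C,\qquad\lambda\asymp\frac1\kappa,\qquad\frac{d\kappa}{d\tau}=\tfrac32h\lambda\kappa\asymp1.\tag{21}$$

Furthermore, $\|f\|_\infty=ZN\varepsilon^2/\kappa^2\le C\kappa^{-2}$. Increasing $\tau_2$ by a constant ensures $f\le1/2$. With $\sigma=1+\tau-\tau_2$, we have $\kappa\ge c\sigma$.

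## IV. Convergence to the thermal ansatz

We compare entropy production with the distance from equilibrium [13]. A related strategy applies to granular gases whose inelasticity fades with time [14]. Throughout this section $\tau\ge\tau_2$.

### A. Entropy production

Put $\alpha=f_1f_2(1-f_3)(1-f_4)$ and $\beta=f_3f_4(1-f_1)(1-f_2)$, and define

$$D=\frac1{4N^2T}\int W(\alpha-\beta)\ln\frac\alpha\beta\,dE_1dE_2dE_3,\qquad\delta=\int\Big(1+\frac ET\Big)|g-g_T|\,dE.$$

We prove

$$\delta\le C\big(\sqrt D+\kappa^{-2}\big).\tag{22}$$

By scaling, we may set $T=1$ in this subsection.

**Mixing at fixed pair energy.** Let $F(S,x)=Sg(Sx)g(S(1-x))$ be the density of a pair in the variables $S$ and $x=E_1/S$. An unblocked collision sends $x$ to $y=E_3/S$ with probability density

$$\Pi(x,y)=\frac{W(x,1-x,y,1-y)}{x^2(1-x)^2}.$$

Its stationary density is $30x^2(1-x)^2$. Let $G(S,x)=30x^2(1-x)^2\int F(S,x')\,dx'$.

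For $y\in[1/8,1/4]$, we have $\Pi\ge1/32$. Indeed, if $m=y$, this follows from $W\ge m^3$. Otherwise $m=\min(x,1-x)$ and $\Delta\ge1/2$, and both kernels give $\Pi\ge2/3$.

Thus $\Pi$ contracts the $L^1$ norm of functions with zero integral by a factor $1-1/256$. At each $S$,

$$\|F-G\|_1\le256\|F-F\Pi\|_1\le256N^{-2}S\iint W|f_1f_2-f_3f_4|\,dx\,dy.$$

Multiply by $(1+S)^2$ and integrate, using $dE_1dE_2dE_3=S^2\,dS\,dx\,dy$. We have

$$|f_1f_2-f_3f_4|\le|\alpha-\beta|+2\|f\|_\infty(f_1f_2+f_3f_4),\qquad\frac{(\alpha-\beta)^2}{\alpha+\beta}\le\tfrac12(\alpha-\beta)\ln\frac\alpha\beta.$$

The Cauchy–Schwarz inequality and Eq. (8) then give

$$\iint(1+S)^2|F-G|\le C\sqrt D\,\Big\langle\frac{(1+S)^4}S\Big\rangle^{1/2}+C\|f\|_\infty\langle(1+S)^2\rangle.\tag{23}$$

Both pair averages are bounded, by Eq. (21) and $\langle1/S\rangle\le n^2/2$.

**From pairs to single particles.** Independence of $S$ and $x$ characterizes Gamma distributions [15]. We make this quantitative with the Stein equation for the Gamma law [16].

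Let $|\vartheta(E)|\le1+E$, and let $\bar\vartheta$ be its Maxwellian mean. The function

$$\varphi(E)=E^{-3}e^E\int_0^Es^2e^{-s}[\vartheta(s)-\bar\vartheta]\,ds$$

solves $E\varphi'+(3-E)\varphi=\vartheta-\bar\vartheta$. It is bounded: for $E\ge1$, replace the integral by minus the integral from $E$ to $\infty$. Hence $|E\varphi'|\le C(1+E)$.

Now consider

$$\Psi=E_1E_2\,\varphi'(E_1)+3(E_2-E_1)\varphi(E_1),\qquad|\Psi|\le C(1+S)^2.$$

Its mean under $G$ vanishes, since $x^2(1-x)^2\Psi=S\,\partial_x[x^3(1-x)^3\varphi(Sx)]$. Its mean under $F$ is $3(\langle\vartheta\rangle-\bar\vartheta)$, since $\langle E_2\rangle=3$.

Taking the supremum over $\vartheta$ gives $\delta\le C\iint(1+S)^2|F-G|$. Together with Eq. (23), this proves Eq. (22).

### B. Decay of the relative entropy

Define

$$H=\int g\ln\frac g{g_T}\,dE+\frac1N\int E^2\chi(f)\,dE,\qquad\chi(f)=f+(1-f)\ln(1-f).$$

Since $0\le\chi\le f^2$, the second term lies between $0$ and $C\kappa^{-2}$.

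The bound $g/g_T\le2Ze^{E/T}$ implies

$$g\,\Big|\ln\frac g{g_T}\Big|\le C\Big(1+\frac ET\Big)|g-g_T|.\tag{24}$$

Where $g<g_T$, this follows from $\ln s\le s-1$. Where $g>g_T$, the left side is at most $(g-g_T)[1+\ln(g/g_T)]$. Therefore $0\le H\le C(\delta+\kappa^{-2})$.

Up to a function of $N$ and $T$, $H$ is minus the Fermi–Dirac entropy per particle. Elastic collisions therefore contribute $-D$ to $dH/d\tau$. This identity holds in time-integrated form even where $f$ vanishes, because the singular terms $\mathcal G\ln(1/f)$ are nonnegative and monotone convergence applies.

The change of $T$ in $g_T$ contributes nothing, since $\langle\partial_T\ln g_T\rangle=0$. Reactions contribute

$$-\frac1{\varepsilon T}\int(u-\langle u\rangle)\,g\ln\frac g{g_T}\,dE\le\frac{C\delta}\kappa$$

to the first term of $H$, by Eqs. (9), (21) and (24). Since $\chi'\ge0$, they contribute at most $\lambda\|f\|_\infty$ to the second.

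Combining these bounds with Eq. (22) and Young's inequality yields

$$\frac{dH}{d\sigma}\le-c\delta^2+\frac C{\sigma^2}\le-c'H^2+\frac{C'}{\sigma^2}.$$

Initially $H\le C$, and a sufficiently large multiple of $1/\sigma$ is a supersolution. Hence $H\le C/\sigma$. Pinsker's inequality and integration of the first inequality give

$$\|g-g_T\|_1\le\frac C{\sqrt\sigma},\qquad\int_\sigma^\infty\delta^2\,d\sigma'\le\frac C\sigma.\tag{25}$$

### C. Particle number and temperature

For a Maxwellian, $|z-z'|^2$ has a Gamma distribution with shape $3$ and scale $2T$. Therefore

$$\sqrt T\langle u\rangle=b\equiv\frac{\Gamma(5/2)}{\sqrt2\,\Gamma(3)}=\frac{3\sqrt{2\pi}}{16}.$$

The integral $\iint KE^2E'^2e^{-(E+E')/T}dE\,dE'$ is proportional to $T^{11/2}$. Differentiating in $T$ gives $\langle Eu\rangle=\tfrac{11}4T\langle u\rangle$, so $h=1/12$.

For the actual distribution, use $u\le CT^{-1/2}$ and $(E+E')K\le2\sqrt{E_>}$ to compare with these values:

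$$\sqrt T\langle u\rangle=b+O(\delta),\qquad h=\tfrac1{12}+O(\delta).$$

It follows that $d\ln(NT^{12})/d\sigma=(12h-1)\lambda=O(\delta/\sigma)$. By Eq. (25) and Cauchy–Schwarz, $\int_\sigma^\infty(\delta/\sigma')\,d\sigma'\le C/\sigma$. Thus $NT^{12}$ has a limit $I>0$, and

$$\big|\ln(NT^{12}/I)\big|\le C/\sigma.\tag{26}$$

Now fix $\varepsilon$, so that $\kappa\asymp\sigma$. Then

$$dt=\frac{dL}{N\langle u\rangle}=\frac{I^{1/24}}b\,N^{-25/24}\big[1+O(\delta+1/\sigma)\big]\,dL.$$

Here $N^{-25/24}\asymp\sigma^{25/3}$ and $dL\asymp d\sigma/\sigma$. On an interval $[\sigma,2\sigma]$, the integral of $(\delta+1/\sigma)\,dL$ is $O(1/\sigma)$. Summing over dyadic intervals gives

$$t=\frac{24}{25b}\,I^{1/24}N^{-25/24}\big[1+O(1/\sigma)\big].\tag{27}$$

In particular, $\sigma\asymp t^{3/25}$. Equations (25)–(27) prove Result 1, with $A=(24/25b)^{24/25}I^{1/25}=24\sqrt B/(25b)$.

## V. Thermalization time

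### A. Slow heating

The initial tail gives $M_\ell(0)\le(C\ell)^\ell$. Equation (17) and $3T\le\langle E^\ell\rangle^{1/\ell}$ then give

$$T\le C\ell\exp\!\Big[\frac{L+C2^\ell\tau}\ell\Big],\qquad\ell\ge47.\tag{28}$$

For $\varepsilon=0$, the same bound holds with $\tau=0$. Choosing $\ell=47+\lceil L\rceil$ gives $T\le C(1+L)$. By Eq. (11), $\int_0^LV\,dL'\le C\ln(2+L)$.

For small $\varepsilon>0$, choose $\ell=\lfloor\Lambda/4\rfloor$. As long as $\kappa\le\sqrt\varepsilon$ and $L\le\Lambda^2/20$, Eq. (12) gives $\tau\le4\sqrt\varepsilon L$, so $2^\ell\tau\le1$. Equation (28) becomes

$$T\le C\Lambda e^{5L/\Lambda}.$$

This implies $\kappa\le C\Lambda^{3/2}\varepsilon^{5/8}<\sqrt\varepsilon$. By continuity, the estimate holds on the whole range $L\le\Lambda^2/20$. Integrating Eq. (11) proves Eq. (6).

### B. Matching bounds

Suppose $\|g-g_T\|_1\le\eta<2$. Then $\min(g,g_T)$ has mass at least $1-\eta/2$ and density at most $C/T$. It cannot concentrate at $\xi=0$, so $V\ge c_\eta$.

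At $\varepsilon=0$, the set of such e-foldings up to $L$ has length $O(\ln L)$. The gas therefore does not thermalize.

For small $\varepsilon>0$, Eq. (6) limits this set to length $C_\eta\Lambda$ within $[0,\Lambda^2/20]$. Hence $L(t_{\rm th})\ge\Lambda^2/20-C_\eta\Lambda$.

Conversely, Eq. (25) gives $\|g-g_T\|_1\le\eta$ for all $\sigma\ge C/\eta^2$. Since $\tau_2\le C\Lambda^2$, Eq. (20) gives $L(t_{\rm th})\le C_\eta\Lambda^2$.

To convert to time, note that $dt/dL=3e^L/\langle u\rangle$ and $c\le1/\langle u\rangle\le Ce^{L/2}$. Thus $c(e^L-1)\le t\le Ce^{3L/2}$, which proves the first part of Eq. (5).

Finally, $\kappa(\tau_2)\ge240$ forces $L(\tau_2)\ge\Lambda^2/20$. Equations (15) and (20) give $\ln T(\tau_2)=O(\Lambda)$ and $L(\tau_2)\le C\Lambda^2$. Equation (26) at $\sigma=1$ then yields $\ln(1/I)\asymp\Lambda^2$. Since $A\propto I^{1/25}$, this completes the proof of Result 2.
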